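\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\arccosh}{arccosh}
\begin{document}

\title{Hamiltonian of a superconducting point contact beyond the two-level approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motion of the superconducting phases couples the subgap states of a point contact to each other and to the continuum. We compute both couplings for a short contact with any number of channels and terminals and any scattering matrix. This gives the effective Hamiltonian of the contact in elementary functions, through second order in the adiabatic expansion.
\end{abstract}

\maketitle

A short contact between superconductors binds a finite number of quasiparticle states below the gap $\Delta$ (Andreev states). Their energies are determined by the unitary normal-state scattering matrix $S$ \cite{B}. Let $\alpha_a$ be the phase of terminal $a$, let $\Pi_a$ project onto its channels (spin included), and put $\hat\alpha=\sum_a\alpha_a\Pi_a$. Define
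\begin{equation}
s=e^{-i\hat\alpha/2}Se^{i\hat\alpha/2},\qquad
W=\begin{pmatrix}0&s\\ \Theta s\Theta^{-1}&0\end{pmatrix},\qquad
Ww_l=e^{i\lambda_l}w_l ,
\label{W}
\end{equation}
where $\Theta$ is time reversal ($\Theta^2=-1$), the $w_l$ are orthonormal, and $-\pi<\lambda_l\le\pi$. In units $\hbar=2e=\Delta=1$, set
\begin{equation}
E_l=\cos\lambda_l,\qquad \kappa_l=\sin\lambda_l .
\end{equation}
Each eigenvalue with $\kappa_l>0$ gives one Andreev state, of energy $E_l$. We reserve the labels $j,k$ for these eigenvalues, while $l,m$ run over all of them. One channel of transparency $t=1-r$ between two terminals has $\kappa=\sqrt t\,|\sin(\alpha/2)|$ and levels $\pm E=\pm\sqrt{1-\kappa^2}$.

Once the phases move, more than the energies is needed. Suppose that the terminals are grains with inverse capacitance matrix $K^{ab}$ and offset charges $N_a$:
\begin{equation}
H=H_F(\alpha)+\tfrac12K^{ab}Q_aQ_b,\qquad Q_a=i\partial_a-N_a,\qquad \partial_a=\partial/\partial\alpha_a .
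\label{full}
\end{equation}
Here $H_F$ is the electronic Hamiltonian at fixed phases, and repeated terminal indices are summed. Let $P(\alpha)$ project onto the many-body states with no quasiparticles in the continuum. The two-level approximation restricts $H_F$ to these states and replaces $Q_a$ by $D_a=PQ_aP$. For one channel this requires a single matrix element $I$ of $\partial/\partial\alpha$. Ivanov and Feigel'man \cite{IF} found $I=\sqrt r/4E^2$ and absorbed it by a rotation to a fixed basis. Zazunov \emph{et al.}\ \cite{Z} took into account the charge neutrality of the electrodes, and their Hamiltonian corresponds to $I=\sqrt r\,\kappa^2/4E^2$.

This leaves two problems. The first is the form of $D_a$ for a general contact. Finite matrices built from $S$ have been used for the spectrum and topology of multiterminal contacts \cite{multi}, and the Berry curvature of the ground state is known with the continuum included \cite{RCN}. These results do not fix the transition amplitudes between the levels.

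The second problem is accuracy: $PQ^2P$ differs from $(PQP)^2$, and a voltage causes virtual transitions to the continuum. For two terminals, parts of these effects are known. The ground-state capacitance was computed in Refs.~\cite{LO,GZ}. The shifts of the levels by a low-impedance environment were expressed in Ref.~\cite{SN} as integrals of the admittance found in Ref.~\cite{KNG}. The ground-state quantum metric was evaluated numerically in Ref.~\cite{QFI}, where its logarithmic term and its tunnel limit were also derived. Matrix Hamiltonians with a quantum phase exist for quantum-dot models \cite{dots}, with a renormalized capacitance at weak tunneling \cite{Gun}. To our knowledge, the complete matrix corrections have not been found even for a one-channel point contact.

We solve both problems for any energy-independent $S$, allowing spin-orbit scattering and broken time-reversal symmetry. Let $K=O(\epsilon^2)$ and let the charging term in (\ref{full}) be at most of order one. The voltages $V^a=K^{ab}D_b$ are then $O(\epsilon)$. Consider a region of phases in which no Andreev level approaches the gap edge (eigenvalues of $W$ that stay at $\pm1$ throughout are allowed). We claim that
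\begin{equation}
H_{\rm eff}=\tfrac12\sum_jE_j\gamma_j^\dagger\gamma_j
+\tfrac12K^{ab}\left(D_aD_b+B_{ab}\right)
-\tfrac12V^a\,\delta C_{ab}\,V^b+O(\epsilon^3).
\label{main}
\end{equation}
The sum includes both members $j,\bar j$ of each particle-hole pair, with $\gamma_{\bar j}=\gamma_j^\dagger$. The projected charge is exactly
\begin{equation}
D_a=i\partial_a-N_a+A_a+\frac i2\sum_{jk}\langle j|\partial_a|k\rangle\gamma_j^\dagger\gamma_k,\qquad
\langle j|\partial_a|k\rangle=\frac{\sqrt{\kappa_j\kappa_k}}{\sin\frac{\lambda_j+\lambda_k}2}\;w_j^\dagger\partial_aw_k ,
\label{conn}
\end{equation}
where the scalar Berry connection $A_a$ is fixed by Eq.~(\ref{curv}) below. In terms of the Hermitian matrices
\begin{equation}
Y^a_{lm}=-ie^{-i(\lambda_l+\lambda_m)/2}\,w_l^\dagger(\partial_aW)w_m ,
\end{equation}
the contributions of the continuum are
\begin{align}
B_{ab}={}&\frac1{8\pi^2}\sum_{lm}Y^a_{ml}Y^b_{lm}\,\Gamma_2(\pi-|\lambda_l|,|\lambda_m|)
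+\sum_{jkl}\sqrt{\kappa_j\kappa_k}\,Y^a_{jl}Y^b_{lk}\,F[E_j,E_l,E_k]\,\gamma_j^\dagger\gamma_k ,
\label{Bab}\\
\delta C_{ab}={}&\frac1{4\pi^2}\sum_{lm}Y^a_{ml}Y^b_{lm}\,\Gamma_3(\pi-|\lambda_l|,|\lambda_m|)\nonumber\\
&+\sum_{jkl}\sqrt{\kappa_j\kappa_k}\,Y^a_{jl}Y^b_{lk}
\big(F[E_j,E_j,E_l,E_k]+F[E_j,E_l,E_k,E_k]\big)\gamma_j^\dagger\gamma_k .
\label{Cab}
\end{align}
Square brackets denote divided differences, $F[z_1,z_2]=(F(z_1)-F(z_2))/(z_1-z_2)$ and so on, of the function
\begin{equation}
F(z)=-\frac1{2\pi}\sqrt{1-z^2}\,\arccos(-z).
\end{equation}
The remaining two kernels are
\begin{align}
\Gamma_2(\beta,\beta')&=L+\Phi(\beta_+)+\Phi(\beta_-),&
\Phi(z)&=\frac12\frac d{dz}\Big[\Big(z^2-\frac{\pi^2}4\Big)\tan z\Big],
\label{G2}\\
\Gamma_3(\beta,\beta')&=\frac{\chi(\beta)+\chi(\beta')-\Phi(\beta_+)-\Phi(\beta_-)}{\cos\beta+\cos\beta'},&
\chi(z)&=-\frac14\frac d{dz}\Big[z+z^2\cot z+\frac{\pi^2}2\tan\frac z2\Big],
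\label{G3}
\end{align}
with $\beta_\pm=(\beta\pm\beta')/2$. Removable singularities are understood as limits. The quantity $L=\ln2\Lambda$ contains the ultraviolet cutoff $\Lambda\gg1$ and adds only a constant to the energy. The general structure of (\ref{main}) is that of second-order Born--Oppenheimer theory \cite{BO}. The new results are its coefficients (\ref{conn})--(\ref{G3}), which we now derive.

Each channel is a half-line $x>0$ with a linearized spectrum, unit velocity and the same gap. As in Refs.~\cite{Z,KNG}, the gap is real and the phases enter at the contact, so that $Q_a$ is the total charge of a grain. We collect the electron and hole amplitudes into $f=(u_{\rm out},v_{\rm out})$ and $g=(v_{\rm in},u_{\rm in})$. The Bogolyubov--de Gennes equation $h\psi=E\psi$ for $\psi=(f,g)$ reads
\begin{equation}
-i\partial_xf+g=Ef,\qquad i\partial_xg+f=Eg,\qquad f(0)=Wg(0).
\label{bdg}
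\end{equation}
Let $\tau_i$ be Pauli matrices acting on the blocks of $W$. Both $\tau_3$ and the antiunitary map $(u,v)\mapsto(-\Theta v,\Theta u)$ anticommute with $W$. The set of eigenphases is therefore invariant under $\lambda\to\pi-\lambda$, which is the particle-hole symmetry, and under $\lambda\to-\lambda$.

The differential equations in (\ref{bdg}) act identically on all components. In the basis $w_l$, the whole problem thus splits into scalar problems with $f(0)=e^{i\lambda_l}g(0)$. A solution decaying as $e^{-\kappa x}$ has $g=(E-i\kappa)f$ and $E^2+\kappa^2=1$. It exists precisely when $0<\lambda<\pi$, and the normalized bound states are
\begin{equation}
\psi_j=\sqrt{\kappa_j}\,e^{-\kappa_jx}\big(e^{i\lambda_j/2}w_j,\;e^{-i\lambda_j/2}w_j\big).
\label{bound}
\end{equation}
For $|E|>1$, put $p={\rm sgn}(E)\sqrt{E^2-1}$ and $\zeta=E-p$. The scalar solution is proportional to $e^{-ipx}(\zeta,1)+{\cal R}e^{ipx}(1,\zeta)$, with ${\cal R}=(e^{i\lambda_l}-\zeta)/(1-\zeta e^{i\lambda_l})$. Normalization to $\delta(E-E')$ requires the prefactor $[2\pi(1-\zeta^2)]^{-1/2}$. With a suitable overall phase, this gives
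\begin{equation}
g(0)=\sqrt{\rho_l(E)}\,e^{-i\lambda_l/2}w_l,\qquad
\rho_l(E)=\frac{1-\zeta^2}{2\pi|1-\zeta e^{i\lambda_l}|^2}=\frac{\sqrt{E^2-1}}{2\pi|E-E_l|}.
\label{rho}
\end{equation}
The bound states have the same boundary value, with $\rho$ replaced by $\kappa_j$.

The connection follows by differentiating (\ref{bound}). The derivatives of the scalar factors can contribute only for $j=k$. They drop out there, because the norm is fixed and the two phase factors are opposite. What remains is
\begin{equation}
\langle j|\partial_a|k\rangle=\frac{2\sqrt{\kappa_j\kappa_k}}{\kappa_j+\kappa_k}\cos\frac{\lambda_j-\lambda_k}2\;w_j^\dagger\partial_aw_k ,
\end{equation}
which equals the expression in (\ref{conn}). Thus the vectors $w_j$ give the Berry phases of individual levels correctly, but their transition amplitudes must be multiplied by a factor that depends only on the two energies.

In Ref.~\cite{IF} the phase is carried by the order parameter. The wave functions in that convention are obtained by $u\to e^{i\hat\alpha/2}u$, $v\to e^{-i\hat\alpha/2}v$. This adds $\frac i2\tau_3\Pi_a$ to $\partial_a$ acting on $f$, and the opposite term acting on $g$. The same integration then gives
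\begin{equation}
\langle j|\partial_a|k\rangle_{\rm IF}=\frac{\sqrt{\kappa_j\kappa_k}}{\sin\frac{\lambda_j+\lambda_k}2}\;
w_j^\dagger\Big(\partial_a-\frac12\tan\frac{\lambda_k-\lambda_j}2\,\tau_3\Pi_a\Big)w_k ,
\label{connIF}
\end{equation}
which extends the result of Ref.~\cite{IF} to any $S$. For the continuum terms we keep the total charge, since in the other convention $B_{ab}$ grows with the volume of the electrodes (see Ref.~\cite{QFI}).

To find the coupling to the continuum, take two eigenfunctions $\psi,\psi'$ with labels $(E,l)$ and $(E',m)$. The derivative of $\psi'$ obeys $\partial_af'=W\partial_ag'+(\partial_aW)g'$ at $x=0$. Integration by parts therefore gives
\begin{equation}
\langle\psi|h\,\partial_a\psi'\rangle-\langle h\psi|\partial_a\psi'\rangle
=i\big(f^\dagger\partial_af'-g^\dagger\partial_ag'\big)_{x=0}
=i\big(g^\dagger W^\dagger(\partial_aW)g'\big)_{x=0}.
\label{green}
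\end{equation}
For $E\ne E'$, substitution of (\ref{rho}) yields
\begin{equation}
\langle E,l|\partial_a|E',m\rangle=\frac{\sqrt{\rho_l(E)\rho_m(E')}}{E-E'}\,Y^a_{lm},
\label{element}
\end{equation}
again with $\rho\to\kappa$ for a bound state. The diagonal part of (\ref{green}) shows that the energy of the filled continuum has the derivative $-\frac12\sum_l\partial_a\lambda_l\int_{-\Lambda}^{-1}\rho_l\,dE$. The terms with opposite $\lambda_l$ cancel. Hence $PH_FP$ is the first term of (\ref{main}), up to a constant.

We now pass to the many-body problem. In the instantaneous eigenbasis of $H_F$, the derivative $\partial_a$ acquires the term $\frac12\sum_{\mu\nu}\langle\mu|\partial_a|\nu\rangle\gamma_\mu^\dagger\gamma_\nu$ and a scalar, where $\mu,\nu$ run over all solutions of (\ref{bdg}). Projection gives $D_a$ in the form (\ref{conn}). Write $Q_a=D_a+q_a$, where $q_a$ connects $P$ with $1-P$ and $D_a$ now includes both diagonal blocks. Without approximation,
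\begin{equation}
H=H_d+H_1,\qquad H_d=H_F+\tfrac12K^{ab}(D_aD_b+q_aq_b),\qquad H_1=\tfrac12\{V^a,q_a\}.
\end{equation}
This identifies $B_{ab}=Pq_aq_bP$. Projecting the relation $[Q_a,Q_b]=0$ also gives
\begin{equation}
[D_a,D_b]=B_{ba}-B_{ab}.
\label{curv}
\end{equation}
The scalar part of (\ref{curv}) determines $\partial_aA_b-\partial_bA_a$. In a simply connected region it therefore fixes $A_a$ up to a gauge transformation.

The only term that leaves the subspace $P$ is $H_1=O(\epsilon)$. To remove it, let ${\cal E}_n$ be the many-body eigenvalues of $H_F$ and put
\begin{equation}
T=\tfrac12\{V^a,T_a\},\qquad (T_a)_{nn'}=\frac{(q_a)_{nn'}}{{\cal E}_{n'}-{\cal E}_n}.
\end{equation}
Since $q_a$ comes from a one-body operator, every denominator is at least $1-\max_j|E_j|$ in modulus. We have $[H_F,T_a]=-q_a$, and each commutator with $D_a=O(1/\epsilon)$ costs one power of $\epsilon$ relative to the product. The operator $R=H_1+[H_d,T]$ is therefore $O(\epsilon^2)$, and
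\begin{equation}
e^{-T}He^{T}=H_d+\tfrac12[H_1,T]+R+O(\epsilon^3).
\end{equation}
The remainder $R$ is block off-diagonal, so it affects the positions and widths of levels only at order $\epsilon^4$. Within $P$, the commutator equals $-\frac12V^a\delta C_{ab}V^b+O(\epsilon^3)$, where
\begin{equation}
(\delta C_{ab})_{nn'}=\sum_{n''\notin P}(q_a)_{nn''}(q_b)_{n''n'}
\Big(\frac1{{\cal E}_{n''}-{\cal E}_n}+\frac1{{\cal E}_{n''}-{\cal E}_{n'}}\Big).
\label{second}
\end{equation}
This establishes the form (\ref{main}). No difference of two Andreev energies occurs in a denominator, so the expansion also holds where the levels nearly cross.

It remains to sum over the intermediate states, which are of two kinds. Those of the first kind are produced by $\gamma^\dagger_{\omega,l}\gamma_k$ with $\omega>1$, at the energy cost $\omega-E_k$. By (\ref{element}), they give $\gamma_j^\dagger\gamma_k$ in $B_{ab}$ the coefficient
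\begin{equation}
\sqrt{\kappa_j\kappa_k}\sum_lY^a_{jl}Y^b_{lk}\int_1^\infty\frac{d\omega}{2\pi}
\frac{\sqrt{\omega^2-1}}{(\omega-E_j)(\omega-E_l)(\omega-E_k)} .
\label{kind1}
\end{equation}
In $\delta C_{ab}$ the integrand has the extra factor $(\omega-E_j)^{-1}+(\omega-E_k)^{-1}$. We need two integrals, taken for $\Lambda\to\infty$ and up to terms independent of $z$:
\begin{equation}
\int_1^\Lambda\frac{\sqrt{\omega^2-1}}{\omega-z}\,d\omega=2\pi F(z)+zL,\qquad
\int_1^\Lambda\frac{\arccosh\omega}{\omega-z}\,d\omega=\frac12\arccos^2(-z).
\label{table}
\end{equation}
Both reduce to $\int_1^\infty d\omega/[(\omega-z)\sqrt{\omega^2-1}]=\arccos(-z)/\sqrt{1-z^2}$. For the first, divide $\omega^2-1$ by $\omega-z$. For the second, differentiate in $z$ and integrate by parts. The divided difference of $(\omega-z)^{-1}$ at the points $z_i$ is $\prod_i(\omega-z_i)^{-1}$. Hence (\ref{kind1}) gives the operator terms of (\ref{Bab}) and (\ref{Cab}).

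States of the second kind contain two continuum quasiparticles. They correspond to transitions $(-\omega',m)\to(\omega,l)$, each pair being counted twice. Equations (\ref{rho}) and (\ref{element}) give the scalar terms of (\ref{Bab}) and (\ref{Cab}), with
\begin{equation}
\Gamma_n(\beta,\beta')=\int_1^\Lambda\!d\omega\int_1^\infty\!d\omega'\,
\frac{\sqrt{\omega^2-1}\sqrt{\omega'^2-1}}{(\omega+c)(\omega'+c')(\omega+\omega')^n},
\qquad c=\cos\beta,\quad c'=\cos\beta' .
\label{Gdef}
\end{equation}
For $n=2$, the integral over $\omega'$ is $2\pi F[-c',-\omega,-\omega]$, where $2\pi F(-\omega)=\sqrt{\omega^2-1}\arccosh\omega$. The remaining integral is a combination of divided differences of (\ref{table}) at $-c,c',c'$:
\begin{align}
\Gamma_2&=\int_1^\Lambda d\omega\,
\frac{(\omega-c'-\beta'\sin\beta')\sqrt{\omega^2-1}+(1-c'\omega)\arccosh\omega}{(\omega+c)(\omega-c')^2}\nonumber\\
&=L+\frac{\beta\sin\beta+\beta'\sin\beta'}{c+c'}
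+\frac{2\beta\beta'\sin\beta\sin\beta'+(1+cc')(\beta^2+\beta'^2-\pi^2)}{2(c+c')^2}.
\end{align}
We substitute $c+c'=2\cos\beta_+\cos\beta_-$, $\sin\beta\sin\beta'=\cos^2\beta_--\cos^2\beta_+$ and $1+cc'=\cos^2\beta_++\cos^2\beta_-$. The variables $\beta_\pm$ then separate, and the result is (\ref{G2}).

For $n=3$ we use $(\omega+c)+(\omega'+c')=(\omega+\omega')+(c+c')$. This expresses $(c+c')\Gamma_3+\Gamma_2$ as a sum of two integrals, one depending on $c$ and the other on $c'$. By (\ref{table}), the first is
\begin{equation}
\iint\frac{\sqrt{\omega^2-1}\sqrt{\omega'^2-1}\,d\omega\,d\omega'}{(\omega+c)(\omega+\omega')^3}
=\frac12\int_1^\Lambda\frac{d\omega}{\omega+c}\Big(\frac\omega{\sqrt{\omega^2-1}}-\frac{\arccosh\omega}{\omega^2-1}\Big)
=\chi(\beta)+{\rm const}.
\end{equation}
Its $c$-dependent part converges absolutely, so the second integral is $\chi(\beta')+{\rm const}$. The total constant is fixed by the finiteness of $\Gamma_3$ at $c=c'=0$. Since $2\chi(\pi/2)=\Phi(\pi/2)+\Phi(0)=-\frac12-\frac{\pi^2}8$, we obtain (\ref{G3}).

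Finally, $L$ multiplies $\sum_{lm}Y^a_{ml}Y^b_{lm}={\rm tr}\,\partial_aW^\dagger\partial_bW$. This trace does not depend on the phases, because $\partial_as=\frac i2[s,\Pi_a]$. A different shape of the cutoff in (\ref{Gdef}) changes only $L$, since the integrand is independent of $c$ and $c'$ when both energies are large. The derivation of (\ref{main})--(\ref{G3}) is complete.

For the ground state, the restriction on the gap edge can be lifted. Suppose that no level lies near zero energy, and let $P$ project onto the ground state alone. The same expansion applies, with the bound states now included among the intermediate states. Their contribution is obtained by analytic continuation. Indeed, let $G(\omega)$ be analytic for ${\rm Re}\,\omega>0$. By (\ref{table}), the integral $\int d\omega\,G(\omega)\sqrt{\omega^2-1}/(\omega+\cos\beta)$ equals $-\beta\sin\beta\,G(-\cos\beta)$ plus an analytic function of $\cos\beta<0$. Continuing from $\beta=\pi-\lambda$ to $\pi+\lambda$, with $0<\lambda<\pi/2$, adds $2\pi\sin\lambda\,G(\cos\lambda)$. This is exactly the bound-state term. Applying this to both energies, and taking all eigenphases in the interval $(\pi/2,5\pi/2)$, we find
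\begin{equation}
B^{\rm gs}_{ab}=\frac1{8\pi^2}\sum_{lm}Y^a_{ml}Y^b_{lm}\Gamma_2(\lambda_l-\pi,2\pi-\lambda_m),\qquad
\delta C^{\rm gs}_{ab}=\frac1{4\pi^2}\sum_{lm}Y^a_{ml}Y^b_{lm}\Gamma_3(\lambda_l-\pi,2\pi-\lambda_m).
\label{gs}
\end{equation}
These expressions stay analytic when a level merges with the continuum. The symmetric part of $B^{\rm gs}_{ab}$ is the full quantum metric of the contact. Its antisymmetric part gives the Berry curvature studied in Ref.~\cite{RCN}.

Let us apply the results to the one-channel contact of Ref.~\cite{IF}. Take $S=\sqrt r\,\sigma_z+\sqrt t\,\sigma_x$, where $\sigma_i$ act on the two terminals, and $\hat\alpha={\rm diag}(\alpha,0)$ with $0<\alpha<2\pi$. For each spin,
\begin{equation}
W=\tau_1\Big(\sqrt t\cos\frac\alpha2\,\sigma_x+\sqrt r\,\sigma_z\Big)+i\kappa\,\tau_2\sigma_y .
\end{equation}
The constant matrix $\tau_2\sigma_y$ commutes with $W$ and splits it into two blocks (compare Ref.~\cite{KZ}). Put $\lambda=\arcsin\kappa$ and $E=\cos\lambda$. The block $\tau_2\sigma_y=1$ has eigenphases $\lambda$ and $\pi-\lambda$, and the other block has the opposite ones. In each block, $\tau_1\sigma_x$ and $\tau_1\sigma_z$ act as Pauli matrices. The eigenvectors are $w_+=(\cos\frac\vartheta2,\sin\frac\vartheta2)$ and $w_-=(-\sin\frac\vartheta2,\cos\frac\vartheta2)$, with $\tan\vartheta=\sqrt{t/r}\cos\frac\alpha2$. In the first block,
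\begin{equation}
w_+^\dagger\partial_\alpha w_-=\frac{\sqrt r\,\kappa}{4E^2},\qquad
Y=\begin{pmatrix}y_\parallel&y_\perp\\ y_\perp&-y_\parallel\end{pmatrix},\qquad
y_\parallel=\frac{\sqrt t\cos\frac\alpha2}{2E},\qquad y_\perp=\frac{\sqrt r\,\kappa}{2E}.
\end{equation}
Equation (\ref{conn}) gives $I=\sqrt r\,\kappa^2/4E^2$, in agreement with Ref.~\cite{Z}. Since $w_+^\dagger\tau_3\Pi_1w_-=-\sqrt r/2E$, Eq.~(\ref{connIF}) adds $\sqrt r/4$ and reproduces Ref.~\cite{IF}.

The sums (\ref{gs}) become $B^{\rm gs}=\Sigma_2/4\pi^2$ and $\delta C^{\rm gs}=\Sigma_3/2\pi^2$, where
\begin{equation}
\Sigma_n=\sum_\pm\Big\{2y_\parallel^2\,\Gamma_n(\pi\pm\lambda,\lambda)
+y_\perp^2\big[\Gamma_n(\pi\pm\lambda,\pi\pm\lambda)+\Gamma_n(\lambda,\lambda)\big]\Big\}.
\end{equation}
We insert (\ref{G2}) and (\ref{G3}) and drop the constant $tL/4\pi^2$. The result is $B^{\rm gs}={\cal B}(\lambda)+I^2$ and $\delta C^{\rm gs}={\cal C}(\lambda)+I^2/E$, with
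\begin{equation}
{\cal B}(z)=y_\perp^2\Big[\frac18+\frac{\Phi(z)}{\pi^2}\Big]-\frac{y_\parallel^2}{2\pi^2}\Big[1+\frac d{dz}\big(z^2\cot z\big)\Big],\qquad
{\cal C}(z)=\frac{y_\parallel^2}{4(1+\cos z)^2}+\frac{y_\perp^2}{4(1+\cos z)} .
\label{BC}
\end{equation}
The terms with $I^2$ come from the upper Andreev state. Thus ${\cal B}(\lambda)$ and ${\cal C}(\lambda)$ are the elements of (\ref{Bab}) and (\ref{Cab}) in the lower state. The other elements follow from the operator terms, to which the two spins contribute equally in a singlet. With $\xi=\pi/2-\lambda$, the required differences are
\begin{align}
F[E,E,E]-F[-E,-E,-E]&=\frac{\xi+E\kappa}{2\pi\kappa^3},&
F[E,E,-E]-F[E,-E,-E]&=\frac{\xi-E\kappa}{2\pi E^2\kappa},\nonumber\\
F[E,E,E,E]-F[-E,-E,-E,-E]&=\frac E{4\kappa^5},&
F[E,E,E,-E]-F[E,-E,-E,-E]&=\frac E{8\kappa^3}.
\end{align}
For a grain of capacitance $C$, the Hamiltonian of the two singlet states is therefore
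\begin{equation}
H_{\rm eff}=\begin{pmatrix}E&0\\0&-E\end{pmatrix}+\frac{D^2+B}{2C}-\frac{D\,\delta C\,D}{2C^2},\qquad
D=i\partial_\alpha-N+iI\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\label{two}
\end{equation}
\begin{equation}
B=\begin{pmatrix}{\cal B}(\pi-\lambda)&y_\parallel y_\perp\dfrac{\xi-E\kappa}{\pi E^2}\\[8pt]
y_\parallel y_\perp\dfrac{\xi-E\kappa}{\pi E^2}&{\cal B}(\lambda)\end{pmatrix},\qquad
\delta C=\begin{pmatrix}{\cal C}(\pi-\lambda)&y_\parallel y_\perp\dfrac E{4\kappa^2}\\[8pt]
y_\parallel y_\perp\dfrac E{4\kappa^2}&{\cal C}(\lambda)\end{pmatrix}.
\label{matrices}
\end{equation}
Omitting $B$ and $\delta C$ leaves the Hamiltonian of Ref.~\cite{Z}. For the odd doublet, each of the matrices (\ref{matrices}) is replaced by half its trace.

The tunnel limit provides two independent checks. For $t\to0$, Eq.~(\ref{BC}) gives $\delta C^{\rm gs}=t(3-\cos\alpha)/128$, the known capacitance of a tunnel junction \cite{LO}. It also gives $B^{\rm gs}={\rm const}-t\cos\alpha/8\pi^2$, in agreement with Ref.~\cite{QFI}.

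The new terms shift the plasma frequency $\omega_p=\sqrt{t/4C}$. Near $\alpha=0$, for any $t$, we have $B^{\rm gs}={\rm const}+t(2-t)\alpha^2/32\pi^2$ and $\delta C^{\rm gs}=t/64$. In ordinary units, with $E_C=e^2/2C\ll t\Delta$, the leading shift relative to the Hamiltonian of Ref.~\cite{Z} is
\begin{equation}
\frac{\delta\omega_p}{\omega_p}=\frac{E_C}\Delta\Big(\frac{2-t}{2\pi^2}-\frac t{16}\Big).
\end{equation}
The capacitance term alone would always lower the frequency. The full shift is positive for $t<16/(8+\pi^2)\approx0.9$.

With a single phase, one can always rotate to a fixed basis in which $D=i\partial_\alpha-N$, as in Ref.~\cite{IF}. With three terminals this is in general impossible. Take the spin-independent $S$ that sends terminal $a$ to terminal $a+1$ (mod 3), whose levels are known to be independent of the phases \cite{flat}. Then $W$ permutes six basis vectors $e_n$ cyclically, $We_n=\exp[\frac i2(-1)^n(\alpha_n-\alpha_{n+1})]\,e_{n+1}$, so that
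\begin{equation}
\lambda_l=\frac{\pi l}3,\qquad
w_l=\frac1{\sqrt6}\sum_{n=0}^5\exp\Big[\frac i2(-1)^n(\alpha_{n+1}-\alpha_{n+2})-\frac{i\pi ln}3\Big]e_n .
\end{equation}
The bound states $l=1,2$ have energies $\pm\frac12$. Equation (\ref{conn}) gives vanishing diagonal elements and
\begin{equation}
\langle1|\partial_a|2\rangle=\frac14e^{2\pi ia/3},\qquad
[D_1,D_2]=-\frac{i\sqrt3}{16}\begin{pmatrix}1&0\\0&-1\end{pmatrix}+\text{scalar}.
\end{equation}
The projected charges do not commute, so no choice of basis turns them into $i\partial_a-N_a$. The Hamiltonian of this two-level contact necessarily contains a non-Abelian gauge field.

In conclusion, Eq.~(\ref{main}) extends the two-level Hamiltonian to every short contact and includes the leading effect of the continuum. Its coefficients are exact for equal gaps and an energy-independent scattering matrix \cite{remark}. The Hamiltonian itself is an order-by-order expansion in $\epsilon\sim\sqrt{E_C/\Delta}$ at a fixed cutoff and number of channels, and we have not bounded its remainder in operator norm. In the ground state it holds through the points where a level meets the continuum. For a trapped quasiparticle it fails near these points, and (\ref{matrices}) shows where. At small $\alpha$, the upper diagonal elements of $B$ and $\delta C$ grow as $t/8\kappa^2$ and $t/4\kappa^4$. The corresponding energies stay small compared with the binding energy $\kappa^2/2$ as long as $\kappa^4\gg t/C$ and $\kappa^6\gg tV^2$. Closer to the gap edge the continuum has to be kept explicitly \cite{KZ,HMN}.

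\begin{thebibliography}{99}
\bibitem{remark} If time-reversal symmetry is broken, an energy dependence of $S$ far above the gap can add a phase-independent term to the curvature of $A_a$ \cite{RCN}. This effect lies outside the model used here.
\end{thebibliography}

\end{document}
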